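\documentclass[prd,aps,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Collins-Soper Equation at Large Impact Parameter:\\
the Evolution Kernel from the Confining String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Collins-Soper kernel common to all eight leading-twist transverse-momentum dependent quark distributions is derived at large impact parameter $b$ from the area law of a confining theory with string tension $\sigma$ (quenched or large-$N_c$ QCD). We obtain the complete dependence of the leading term on the off-light-cone parameter $\rho$, and show that its light-cone limit exists and equals $-\sigma b^2/2\pi$. This fixes the large-$b$ Sudakov factor of the polarized semi-inclusive structure functions with no adjustable parameter.
\end{abstract}

\maketitle

\section{Introduction}

Cross sections at low transverse momentum in semi-inclusive deep-inelastic scattering (SIDIS) and in the Drell-Yan process factorize into transverse-momentum dependent (TMD) distributions and fragmentation functions \cite{CS,CSS,JMY,Col11}. Their energy dependence follows from the Collins-Soper equation \cite{CS}. Idilbi, Ji, Ma and Yuan showed that one kernel, $K+G$, evolves all eight leading-twist quark distributions in the impact parameter space, and used it to resum the polarized structure functions \cite{IJMY}. They calculated the soft part $K(b,\mu,\rho)$ at one loop. Beyond that order they left open its dependence on the parameter $\rho$, which measures how close the gauge links are to the light cone, and the existence of the limit $\rho\to\infty$. In perturbation theory the light-cone limit is now understood \cite{Col11,Vla17}, and the kernel is known through four loops \cite{four}.

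At large $b$, however, even the functional form of $K$ is disputed. Many fits use a quadratic form with a free coefficient \cite{BLNY}, which extrapolates a power correction derived at small $b$ \cite{KS}. Collins and Rogers argued for a constant \cite{CR}. Calculations based on the two-point field-strength correlator give a linear growth, and a faster growth has been argued to be inconsistent in that model \cite{Taf,Vla20}. The instanton vacuum gives a logarithm \cite{LZZ}. With light quarks, chiral perturbation theory gives a nearly constant kernel \cite{Vla26}. Lattice results reach about 1 fm \cite{ASWZ,FLMZ}. A qualitative connection with the confining flux tube is discussed in \cite{LMZ}. The closest calculations to ours are holographic: the soft factor was obtained in the conformal ${\cal N}=4$ theory in \cite{SHS}, and was built from local pieces of the world sheet in \cite{MZ}. We know of no calculation that determines the kernel from the string tension.

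In this paper we carry out such a calculation for a theory in which the flux tube does not break. The leading term at large $b$ is
\begin{equation}
K(b,\mu,\rho)\simeq-\frac{\sigma b^2}{\pi}\sum_{m=1}^\infty
\frac{\tanh^2(m\ln\rho)}{4m^2-1}
\;\xrightarrow{\ \rho\to\infty\ }\;-\frac{\sigma b^2}{2\pi}\ .
\label{main}
\end{equation}
This completes the equation of \cite{IJMY} at large $b$, for all eight distributions and with the full $\rho$ dependence. Besides factorization we make one dynamical assumption, the string form of the area law stated in Sec.~II. The variational problem that it poses is solved exactly.

Several ingredients are taken from elsewhere. We write the area law in terms of the Douglas functional \cite{Dou}, following a proposal of Polyakov developed in \cite{Ryc,MO}. Maximal space-like surfaces and their cone-like singularities are well studied in geometry \cite{BS,Kob}, and the surface that appears at $\rho=\infty$ is one of the Lorentzian catenoids of \cite{Kob}. Related surfaces in momentum space describe Regge behavior and string scattering \cite{MO,AM}.

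Section II defines the kernel and derives the inequality that identifies the dominant surface. Section III treats light-like links, and includes a test in a model where the short distances are resolved. The solution for arbitrary $\rho$ is given in Sec.~IV. Section V applies it to the structure functions and discusses its range of validity, and Sec.~VI contains the conclusions.

\section{The Soft Part of the Evolution Kernel in a Confining Theory}

Let ${\cal M}^{[\Gamma]}(x,\vec b,\mu,x\zeta)$ be the TMD quark correlator in the impact parameter space, projected with $\Gamma=\gamma^+$, $\gamma^+\gamma_5$ or $\gamma^+\gamma^i\gamma_5$. The variable $\zeta$ is proportional to the hadron energy. At fixed $b$ and to leading power in $1/\zeta$, factorization gives \cite{CS,IJMY,Col11}
\begin{equation}
\zeta\frac{\partial}{\partial\zeta}{\cal M}^{[\Gamma]}
=\left[K(b,\mu)+G(x\zeta,\mu)\right]{\cal M}^{[\Gamma]}\ .
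\label{cse}
\end{equation}
The hard part $G$ does not depend on $b$, and $K$ is determined by the soft factor $S$,
\begin{equation}
K(b,\mu,\rho)=\rho\frac{\partial}{\partial\rho}\ln S(b,\mu,\rho)\ ,\qquad
K(b,\mu)=\lim_{\rho\to\infty}K(b,\mu,\rho)\ .
\label{kdef}
\end{equation}
In this normalization $K(b,\mu)=-(\alpha_sC_F/\pi)\ln(\mu^2b^2e^{2\gamma_E}/4)$ at one loop. As is usual, we take Eqs.~(\ref{cse}) and (\ref{kdef}) to hold at non-perturbative $b$ as well. Since $\mu\,dK/d\mu=-\gamma_K$ is independent of $b$, a term that grows with $b$ is independent of $\mu$.

The gauge links in \cite{IJMY} are time-like. We use the space-like links of \cite{Col11}, which define the same $K(b,\mu)$, and our formulas at finite $\rho$ refer to this choice. Let $y$ be the coordinate along $\vec b$, and let $X^\pm=X^3\pm X^0$. The second transverse coordinate vanishes throughout. We count space-like intervals as positive,
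\begin{equation}
dX\cdot dX=dX^+dX^-+dy^2\ .
\end{equation}
The two link directions are the unit vectors
\begin{equation}
\tilde v^\pm=e^{\pm Y/2}\ ,\qquad v^\pm=-e^{\mp Y/2}\ ,\qquad Y=\ln\rho>0\ .
\end{equation}
Both have positive time components, as for SIDIS. The Drell-Yan case follows by time reflection.

The contour $C$ contains two broken lines, one at $y=b/2$ and one at $y=-b/2$. Each consists of the segments $sv$ and $s\tilde v$ with $0\le s\le L$, which meet at a cusp. Two straight transverse links at $s=L$ close the contour. Any two points of $C$ satisfy $|\Delta X^0|\le\tanh(Y/2)|\Delta X^3|$ and are space-like separated, so the ordering of the field operators plays no role. In terms of the Wilson loop $W(b,Y,L)$,
\begin{equation}
S(b,\mu,\rho)=Z(\mu,\rho)\lim_{L\to\infty}\frac{W(b,Y,L)}{W(b,0,L)}\ .
\label{sdef}
\end{equation}
The flat rectangular loop in the denominator removes the self-interactions of the links \cite{JLL}. The factor $Z$ renormalizes the cusps and does not depend on $b$.

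In a confining theory, large Wilson loops are described by a string of tension $\sigma$ \cite{EST}. In conformal gauge its action is $\sigma E$, with
\begin{equation}
E[X]=\frac12\int d^2\xi\;\partial_aX\cdot\partial_aX\ .
\end{equation}
Let $\gamma$ be a continuous map of the circle that goes once around $C$, possibly with pauses. The Gaussian integral over $X$ with boundary values $\gamma$ replaces $X$ by the harmonic extension of $\gamma$ to the disk. On this extension $E$ equals the Douglas functional \cite{Dou},
\begin{equation}
D[\gamma]=\frac1{16\pi}\int_0^{2\pi}\!d\alpha\int_0^{2\pi}\!d\alpha'\,
\frac{[\gamma(\alpha)-\gamma(\alpha')]^2}{\sin^2[(\alpha-\alpha')/2]}\ .
\end{equation}
Our assumption is the resulting representation of large loops \cite{Ryc,MO}, evaluated at leading semiclassical order:
\begin{equation}
W(C)\propto\int{\cal D}\gamma\;e^{-\sigma D[\gamma]}\ ,\qquad
\ln W(C)\simeq-\sigma A(C)\ ,\qquad A(C)=\inf_\gamma D[\gamma]\ .
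\label{law}
\end{equation}
Here and below, $\simeq$ denotes the leading order in $1/\sigma b^2$. Perimeter terms cancel in Eq.~(\ref{sdef}) and are omitted.

For a Euclidean contour, Douglas's theorem states that $A(C)$ is the least area of a disk spanning $C$, so Eq.~(\ref{law}) is the ordinary area law. This form of the law also prescribes the passage to Minkowski space. The squared distance between points on opposite halves of our contour is
\begin{equation}
s^2+s'^2+2css'+(y-y')^2\ ,
\end{equation}
where $c=\cosh Y$. For a Euclidean loop bent by an angle $\varphi$ the same expression holds with $c=\cos\varphi$. Distances within one half do not depend on $c$. Hence $D=D_0+cD_1$ with $D_1\ge0$, and the integral in Eq.~(\ref{law}) is a Laplace transform in $c$. It continues from $c<1$ to $c>1$ with the same real domain of integration. What remains is to find the infimum of $D$ for $c>1$.

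For this we need a lower bound. The contour projects onto the boundary of a rectangle $R$ in the $(y,X^3)$ plane. Let $\Sigma$ be any space-like surface spanning $C$ of the form $X^0=U(y,X^3)$, with $U$ smooth and $|\nabla U|<1$ inside $R$. Then, for every $\gamma$,
\begin{equation}
D[\gamma]\ \ge\ {\rm Area}(\Sigma)=\int_Rdy\,dX^3\sqrt{1-|\nabla U|^2}\ .
\label{minmax}
\end{equation}

To prove this, we may suppose that $D[\gamma]$ is finite. The bound on $|\Delta X^0|$ then implies that each component of the harmonic extension $X$ has a finite Dirichlet integral. The spatial part $\Psi=(y,X^3)$ maps the disk into $R$ by the maximum principle, and onto $R$ because its boundary values wind once. Define $\bar X$ by keeping $\Psi$ and replacing $X^0$ with $U\circ\Psi$, which has the same boundary values. A harmonic function minimizes the Dirichlet integral, and the time component enters $E$ with a minus sign. Therefore
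\begin{equation}
D[\gamma]=E[X]\ge E[\bar X]=\frac12\int{\rm tr}\,h\ \ge\int\sqrt{\det h}\ ,
\qquad h_{ab}=\partial_a\bar X\cdot\partial_b\bar X\ .
\end{equation}
The last step holds because $\bar X$ lies in $\Sigma$, so that $h$ is positive semidefinite. Since $\bar X$ covers $\Sigma$ at least once, Eq.~(\ref{minmax}) follows.

If a space-like graph has a parametrization that is both harmonic and conformal, its area equals $D$ of its own boundary values. By Eq.~(\ref{minmax}) it then gives the global minimum of $D$, and it has the largest area among all $\Sigma$. We construct this surface in the next two sections.

\section{Evolution Kernel for Light-Like Gauge Links}

At large $Y$ the links approach the light cone, which is invariant under boosts along the 3-axis. We therefore look for a boost-invariant surface,
\begin{equation}
X^\pm=\pm r(y)\,e^{\pm\eta}\ ,\qquad r(\pm b/2)=0\ ,
\label{ansatz}
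\end{equation}
where $\eta$ covers an interval of length $Y+O(1)$. This form will be recovered as a limit of the exact solution in Sec.~IV. Between the cusps $r$ is positive, because $X^0$ is harmonic and is non-negative on $C$. The kernel is $K\simeq-\sigma J$, where $J$ is the area per unit of $\eta$,
\begin{equation}
J=\int_{-b/2}^{b/2}dy\;r\sqrt{1-(dr/dy)^2}\ .
\end{equation}
The integrand does not depend explicitly on $y$, so $p=r/\sqrt{1-(dr/dy)^2}$ is constant on a stationary surface. It follows that $r=p\cos(y/p)$, and the boundary conditions require $p=b/\pi$. Then $J=\int dy\,r^2/p=pb/2$, or
\begin{equation}
K(b,\mu)\simeq-\frac{\sigma b^2}{2\pi}\ .
\label{lc}
\end{equation}
The right-hand side is $-\alpha'(\sigma b)^2$, where $\alpha'=1/2\pi\sigma$ is the Regge slope.

The quadratic growth has a simple origin. The two flat strips between the parallel links have total area $2bL$ for every $Y$. A calculation with short-range correlations on those strips can only produce a term localized at their common edge, which is linear in $b$. But the folded surface is not stationary. The string leaves it by a distance of order $b$, and acquires an area of order $b^2$ in each unit of rapidity.

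We can estimate the corrections by power counting. With $\theta=y/p$, the induced metric is $p^2\cos^2\theta\,(d\eta^2+d\theta^2)$, and its curvature is $1/(p^2\cos^4\theta)$. The curvature is small compared with $\sigma$ except near the cusps, where $\cos\theta\lesssim(\sigma b^2)^{-1/4}$. That region contributes an amount of order $\sigma p^2\cos^3\theta\sim(\sigma b^2)^{1/4}$ to $K$. The same scaling is known for the ends of a rotating string \cite{HS}. A microscopic shift of the end points could also add a term linear in $b$.

This estimate is not a proof, so we test it in theories where the neighborhood of the cusps can be calculated. Consider a classical string in the holographic background
\begin{equation}
ds^2=w(z)\,(dX\cdot dX+dz^2)\ ,
\end{equation}
with the contour at $z=0$, where $w\propto1/z^2$. In a confining background $w$ has a positive minimum. We normalize the minimum to 1, so that the action is again $\sigma$ times the area. We use Eq.~(\ref{ansatz}) with an additional profile for $z$, so the limit $\rho\to\infty$ is now taken at fixed $b$. The area per unit of $\eta$ is
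\begin{equation}
J=\int d\theta\;w\,r\sqrt{y'^2+z'^2-r'^2}\ ,
\end{equation}
where a prime denotes $d/d\theta$. We choose $\theta$ so that the square root equals $r$. The equations of motion become
\begin{equation}
wy'=p\ ,\qquad(wr')'=-wr\ ,\qquad(wz')'=r^2\,\frac{dw}{dz}\ .
\label{eom}
\end{equation}
The divergence of $J$ at $z=0$ is the cusp divergence, which is independent of $b$. The constant $p$ is the momentum conjugate to $y$, so $dJ/db=p$ and $\partial K/\partial b=-\sigma p$.

The first two equations combine to $p^2\,d^2r/dy^2=-w^2r$. We multiply by $\cos(\pi y/b)$ and integrate twice by parts. The boundary terms vanish, because $r$ is concave and tends to zero at both ends. Thus
\begin{equation}
\left(\frac{\pi p}{b}\right)^2=\frac{\int dy\;w^2\,r\cos(\pi y/b)}{\int dy\;r\cos(\pi y/b)}\ge1\ ,
\qquad\hbox{so that}\qquad
-\frac{\partial K}{\partial b}\ge\frac{\sigma b}{\pi}\ .
\label{bound}
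\end{equation}
On any such solution, in any confining background and at any $b$, the kernel falls at least as fast as Eq.~(\ref{lc}).

For the hard wall, $w=z_0^2/z^2$ with $z\le z_0$, the equations can be solved completely. Set $z_0=1$, $u=r/z$ and $N=1/z$. Away from the wall, Eq.~(\ref{eom}) gives
\begin{equation}
u''=-u+2u^3\ ,\qquad N''=2u^2N\ ,\qquad y'=p/N^2\ .
\label{ads}
\end{equation}
Near a light-like cusp, reached at $\theta\to\infty$, the surface must approach Kruczenski's solution $u=1/\sqrt2$ \cite{Kru}. This fixes the first integral of the $u$ equation,
\begin{equation}
u'=\tfrac12-u^2\ .
\label{sep}
\end{equation}

For $b\le\sqrt2$ the solution is $u=1/\sqrt2$ and $z=z_*/\cosh\theta$. The gauge condition gives $p=1/(\sqrt2z_*)$, and integration of $y'$ gives $b=\sqrt2z_*$. Hence $p=1/b$, and $K=-\gamma_K\ln\mu b+{\rm const}$ with $\gamma_K=\sigma z_0^2$. In terms of the 't~Hooft coupling $\lambda$ this is $\gamma_K=\sqrt\lambda/2\pi$, the known strong-coupling value \cite{Kru}, which checks our normalization.

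For $b>\sqrt2$ the middle of the string lies on the wall, as it does for the static potential \cite{BBF}. There $r=p\cos\theta$ and $y=p\theta$. The string leaves the wall tangentially at some $\theta_0$, where $N=1$, $N'=0$ and $u=r_0$. Equation (\ref{sep}) requires $p\sin\theta_0=r_0^2-\frac12$, while $p\cos\theta_0=r_0$.

To find the remaining displacement in $y$, consider $P=e^{-\theta}(1+u)$. By Eq.~(\ref{sep}), $P'=-e^{-\theta}(u^2+u+\frac12)$ and $P''=2u^2P$. The Wronskian of $N$ and $P$ is therefore constant, so $(P/N)'=P'(\theta_0)/N^2$. Since $P/N\to0$ at the cusp, the displacement is $\int_{\theta_0}^\infty d\theta\,p/N^2=-pP(\theta_0)/P'(\theta_0)$. Adding the part on the wall, we obtain for $r_0\ge1/\sqrt2$
\begin{equation}
p=\sqrt{r_0^4+\tfrac14}\ ,\qquad
b=2p\left[\arctan\frac{r_0^2-\frac12}{r_0}+\frac{1+r_0}{r_0^2+r_0+\frac12}\right]\ .
\label{hw}
\end{equation}
The derivative of the bracket is $2r_0^2/[p^2(r_0^2+r_0+\frac12)]>0$, so $b$ determines $p$ uniquely. At large $r_0$ the bracket is $\pi/2-2/(3r_0^3)+1/(2r_0^4)+O(r_0^{-5})$. Thus $b=\pi p-4/(3\sqrt p)+1/p+O(p^{-3/2})$. Inverting this relation, integrating, and restoring $z_0$, we find
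\begin{equation}
K=-\frac{\sigma b^2}{2\pi}-\sigma z_0^2\left[\frac83\sqrt{\frac{b}{\pi z_0}}
-\ln\frac b{z_0}+{\rm const}+O(b^{-1/2})\right]\ .
\label{hwlarge}
\end{equation}
Resolving the cusps leaves the coefficient in Eq.~(\ref{lc}) unchanged, and the first correction has the estimated size $b^{1/2}$.

\section{Evolution Kernel at Arbitrary $\rho$}

We now return to flat space and calculate $A(C)$ for every $Y>0$, with no ansatz. Let $\xi=\eta+i\theta$ range over the rectangle $|\eta|<Y/2$, $|\theta|<\pi/2$, and define
\begin{equation}
\omega(\xi)=\tau+i\chi=\xi+\sum_{m=1}^\infty\frac{\sinh2m\xi}{m\cosh mY}\ ,\qquad
\frac{d\omega}{d\xi}=\sum_{m=-\infty}^\infty\frac{e^{2m\xi}}{\cosh mY}\ .
\label{omega}
\end{equation}
Separating the large-$m$ behavior shows that
\begin{equation}
\omega=-\ln(1-e^{2\xi-Y})+\ln(1-e^{-2\xi-Y})
+(\hbox{a function analytic for }|\eta|<3Y/2)\ .
\label{logs}
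\end{equation}
In particular $\chi$ is bounded. On the sides $\theta=\pm\pi/2$ it equals $\pm\pi/2$. On the sides $\eta=\pm Y/2$ it equals $\theta+\sum_m\sin(2m\theta)/m=(\pi/2)\,{\rm sgn}\,\theta$. These are the boundary values of the imaginary part of the conformal map onto the strip $|\chi|<\pi/2$ that sends $\xi=\pm Y/2$ to $\tau=\pm\infty$. A bounded harmonic function is fixed by its boundary values, so $\omega$ is such a map. We can use either $\xi$ or $\omega$ as the world-sheet coordinate.

With $a=b/\pi$, the surface is
\begin{equation}
y=a\chi\ ,\qquad
X^\pm=a\,{\rm Re}\sum_{m=-\infty}^\infty\frac{e^{(2m\pm1)\xi}}{(2m\pm1)\cosh mY}\ .
\label{surface}
\end{equation}
All its components are harmonic. Since $dX^\pm=a\,{\rm Re}(e^{\pm\xi}d\omega)$, we have
\begin{equation}
\partial_\tau X^\pm=a\,e^{\pm\eta}\cos\theta\ ,\qquad
\partial_\chi X^\pm=\mp a\,e^{\pm\eta}\sin\theta\ .
\label{deriv}
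\end{equation}
The induced metric is therefore $a^2\cos^2\theta\,(d\tau^2+d\chi^2)$, so the parametrization is conformal and the surface is space-like. At fixed $y$, $X^3$ increases from $-\infty$ to $\infty$, because $\partial_\tau X^3=a\cosh\eta\cos\theta$ is positive and tends to a nonzero constant at both ends. The surface is thus a graph over the strip $|y|<b/2$.

Next we check the boundary. On $\theta=\pm\pi/2$ every term of $X^\pm$ vanishes, so each of these two sides is mapped to a single cusp. On $\eta=Y/2$ we have $y=\pm b/2$ and $\partial_\tau X=a\cos\theta\,\tilde v$. The two halves of this side therefore run monotonically from the cusps to infinity along the two $\tilde v$ links. The reflection $\eta\to-\eta$ exchanges $X^+$ with $-X^-$, and gives the two $v$ links. For $Y\to\infty$ at fixed $\xi$ only the term $m=0$ survives, and we recover the surface of Sec.~III.

By Eq.~(\ref{logs}), $\xi=Y/2+O(e^{-\tau})$ at large $\tau$. Integrating Eq.~(\ref{deriv}), we get
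\begin{equation}
X^\pm=a(\tau-\delta)\,\tilde v^\pm+O(e^{-\tau})\ ,
\label{asym}
\end{equation}
and the first derivatives of the remainder are also $O(e^{-\tau})$. The constant $\delta$ is the same for both components, because the boundary lies along $\tilde v$. We evaluate it on the line $\theta=0$, where
\begin{equation}
\frac{e^{-\eta}X^++e^{\eta}X^-}{2a}=\sum_{m=1}^\infty\frac{4m}{4m^2-1}\,\frac{\sinh2m\eta}{\cosh mY}\ .
\end{equation}
As $\eta\to Y/2$ the left-hand side is $\tau-\delta+o(1)$. We subtract it from the series for $\tau$ in Eq.~(\ref{omega}). The difference converges uniformly, and gives
\begin{equation}
\delta(Y)=\frac Y2-\sum_{m=1}^\infty\frac{\tanh mY}{m(4m^2-1)}
=\sum_{m=1}^\infty\frac{mY-\tanh mY}{m(4m^2-1)}\ ,
\label{delta}
\end{equation}
where we used $\sum_{m\ge1}1/(4m^2-1)=1/2$.

Now cut the surface at $|\tau|=T$, with $L=a(T-\delta)$. For a harmonic and conformal map, the area equals $E=\frac12\oint X\cdot\partial_nX$, where $\partial_n$ is the outward normal derivative. On the edges $\chi=\pm\pi/2$ the longitudinal part of $X\cdot\partial_\chi X$ vanishes: at the cusps $X^\pm=0$, and on the links it cancels by Eq.~(\ref{deriv}). The transverse part is $ab/2$ on each edge, so the edges contribute $abT$ to $E$. By Eq.~(\ref{asym}), the two ends contribute $\pi aL=bL$, up to exponentially small terms. The area is therefore $2bL+ab\,\delta+O(Te^{-T})$.

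The cut surface ends exponentially close to the straight transverse links, but not on them. To correct this, we multiply the remainder in Eq.~(\ref{asym}) by a smooth cutoff that falls from 1 to 0 on $T-1\le\tau\le T$, and do the same at the other end. The new map $X+\Delta$ is a space-like graph spanning $C$ exactly, and its area differs from the previous one by $O(e^{-T})$. Equation (\ref{minmax}) then bounds $A(C)$ from below.

For the upper bound, take $\gamma$ to be the boundary values of $X+\Delta$, and let $\Delta_h$ be the harmonic extension of those of $\Delta$. Since $E$ is conformally invariant and $X$ is harmonic,
\begin{equation}
D[\gamma]=E[X+\Delta_h]=E[X]+\int\partial_aX\cdot\partial_a\Delta+E[\Delta_h]\ .
\end{equation}
The second term is $O(e^{-T})$. The third is $O(e^{-2T})$, by the Dirichlet principle applied to each component. The two bounds agree, and we conclude that at fixed $b$ and $Y$
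\begin{equation}
A(C)=2bL+\frac{b^2}{\pi}\,\delta(Y)+O\!\left(Le^{-\pi L/b}\right)\ .
\label{area}
\end{equation}

The denominator of Eq.~(\ref{sdef}) removes the first term, so that
\begin{equation}
\ln S\simeq-\frac{\sigma b^2}{\pi}\,\delta(\ln\rho)
=-\frac{\sigma b^2}{2\pi}\left[\ln\rho+2-4\ln2+O(\rho^{-2})\right]\ .
\label{soft}
\end{equation}
Here we used $\sum_{m\ge1}1/[m(4m^2-1)]=2\ln2-1$. The constant in the bracket fixes the large-$b$ behavior of the rapidity-independent part of the soft factor, which is needed in lattice calculations of the distributions themselves \cite{JLL}. Differentiating Eq.~(\ref{delta}) term by term gives Eq.~(\ref{main}).

We have made two checks of Eq.~(\ref{delta}). First, to order $Y^2$ the function $U$ is harmonic in $(y,X^3)$, with the values $Y|X^3|/2$ at $y=\pm b/2$. A Fourier transformation in $X^3$ gives
\begin{equation}
A-2bL=\frac{Y^2}{2\pi}\int_0^\infty dk\,\frac{kb-2\tanh(kb/2)}{k^3}
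=\frac{b^2Y^2}{4\pi}\int_0^\infty dt\,\frac{t-\tanh t}{t^3}\ .
\end{equation}
The sum in Eq.~(\ref{delta}) reduces to the same integral at small $Y$, with $t=mY$.

Second, we compare with the Euclidean loop bent by an angle $\varphi$. Its minimal surface is of the Scherk-Karcher type \cite{Kar}. With $V=X^3+iX^4$, it is given by
\begin{equation}
y=a\chi\ ,\qquad\partial_\omega V=\frac a2e^{if}\ ,\qquad
\partial_\omega\bar V=\frac a2e^{-if}\ ,\qquad f=\frac\varphi\pi\arctan\sinh\omega\ .
\end{equation}
On the edges ${\rm Re}f=(\varphi/2)\,{\rm sgn}\,\tau$, and the speed along the links is $a\cosh(\varphi t/\pi)$ with $t=\ln\coth(|\tau|/2)$. The boundary integral for the area is evaluated as before. Using $d\tau=-dt/\sinh t$ for $\tau>0$, we find that $\delta$ is replaced by
\begin{equation}
\delta_E(\varphi)=\int_0^\infty dt\,\frac{1-\cosh(\varphi t/\pi)}{\sinh t}
=-\sum_{\nu}\frac{\varphi^2}{\nu(4\pi^2\nu^2-\varphi^2)}\ ,
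\qquad\nu=\tfrac12,\tfrac32,\dots\ .
\label{euclid}
\end{equation}
To compare the two results, we extend the last sum in Eq.~(\ref{delta}) to all integers and evaluate it by residues with the weight $\pi\cot\pi m$. The weight cancels the poles at $m=\pm\frac12$, and the poles at $m=\pm i\pi\nu/Y$ give
\begin{equation}
\delta(Y)=\sum_\nu\frac{Y^2}{\nu(4\pi^2\nu^2+Y^2)}\,\coth\frac{\pi^2\nu}{Y}\ .
\label{dual}
\end{equation}
Thus $\delta(Y)$ and $\delta_E(iY)$ agree to all orders in $Y$, and differ by terms of order $e^{-\pi^2/Y}$.

These terms are decisive at large rapidity. The function $\delta_E(iY)$ grows only as $\ln Y$. If one continued the Euclidean area itself, as is often done for high-energy scattering \cite{JP}, the $b^2$ term of the light-cone kernel would be lost. That continuation is not a saddle point of Eq.~(\ref{law}) on its domain of integration. Its velocity along a link is $a\cos(Yt/\pi)$, and the position $s$ changes sign infinitely often as $\tau\to0$, so its boundary leaves the contour. Accordingly its action lies below the bound (\ref{minmax}), which every $\gamma$ obeys. The integral (\ref{law}) is analytic in $c$, but its large-$b$ limit is not analytic at $c=1$.

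In sum, the magnitude of the leading term of $K(b,\mu,\rho)$ rises monotonically with $\rho$ to a finite limit,
\begin{equation}
K(b,\mu,\rho)\simeq-\frac{\sigma b^2}{2\pi}\left[1-\frac{8}{3\rho^2}+\frac{24}{5\rho^4}+O(\rho^{-6})\right]\ .
\end{equation}
The full factor in the bracket is $0.75$ at $\rho=3$ and $0.97$ at $\rho=10$, the ends of the range suggested in \cite{IJMY}. These corrections depend on $b$ and cannot be cancelled by $G$, so it is the limiting kernel that must be used in Eq.~(\ref{cse}).

\section{Resummation for the Polarized Structure Functions at Large Impact Parameter}

Write $K=-\sigma b^2/2\pi+K_r$, where $K_r$ contains the short-distance part and the terms that are subleading at large $b$. In momentum space Eq.~(\ref{cse}) becomes
\begin{equation}
\zeta\frac{\partial}{\partial\zeta}{\cal M}^{[\Gamma]}(x,\vec k_\perp)
=\frac{\sigma}{2\pi}\nabla^2_{k_\perp}{\cal M}^{[\Gamma]}
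+\left(K_r+G\right)\otimes{\cal M}^{[\Gamma]}\ .
\end{equation}
The string thus produces a diffusion in transverse momentum, with $\ln\zeta$ as the time and $\sigma/2\pi$ as the diffusion constant. On the coefficient of a traceless tensor of rank $n$ in $\vec k_\perp$, the Laplacian acts as $\partial_k^2+[(2n+1)/k]\,\partial_k$. In the notation of \cite{IJMY}, $n=0$ for $q$, $\Delta q_L$ and $\delta q_T$; $n=1$ for $q_T$, $\Delta q_T$, $\delta q$ and $\delta q_L$; and $n=2$ for $\delta q_T'$.

Each of the eight leading SIDIS structure functions is a Fourier transform of a product ${\cal F}(b,Q)$ of a distribution, a fragmentation function, and soft and hard factors \cite{JMY,IJMY}. For the Sivers asymmetry, for example, ${\cal F}$ contains $(\partial_b^iq_T)\,\hat q$. We take $\vec b$ conjugate to $\vec P_{h\perp}/z_h$. The distribution and the fragmentation function both obey Eq.~(\ref{cse}), with energy variables proportional to $Q$. Integrating at fixed $\mu$, we have
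\begin{equation}
{\cal F}(b,Q)={\cal F}(b,Q_0)\,{\cal N}(Q,Q_0,\mu)
\exp\left\{-\left[\frac{\sigma b^2}{\pi}-2K_r(b,\mu)\right]\ln\frac Q{Q_0}\right\}\ ,
\label{resum}
\end{equation}
where ${\cal N}$ comes from $G$ and the hard factor, and does not depend on $b$. The leading term has the form $\exp[-g_2b^2\ln(Q/Q_0)]$ used in fits. Its coefficient is now determined, and is the same for all polarizations:
\begin{equation}
g_2=\frac{\sigma}{\pi}\approx0.06\ {\rm GeV}^2\qquad\hbox{for}\quad\sqrt\sigma=0.44\ {\rm GeV}\ .
\end{equation}
For $-K/2$ the coefficient of $b^2$ is $0.015\ {\rm GeV}^2$. The four fitted values tabulated in \cite{Vla20} lie between $0.007$ and $0.029\ {\rm GeV}^2$, while older fits \cite{BLNY} give much larger ones. All these fits probe moderate $b$, so they do not test the asymptotic law.

There are three limits to the use of this result. First, Eq.~(\ref{cse}) holds at leading power. Equation (\ref{resum}) therefore applies when $Q$ and $Q_0$ are taken large at fixed $b$, and does not describe $b\to\infty$ at fixed energy.

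Second, light sea quarks break the string, and Eq.~(\ref{law}) then fails for large enough loops. Our result is asymptotic in the quenched theory, and in QCD when $N_c\to\infty$ is taken first. In physical QCD it can describe at most a range of $b$ below the breaking distance, and we have not determined that range. It does not conflict with the saturation argued for in \cite{CR,Vla26} in the presence of light quarks. It does imply that saturation requires screening of the color charges.

Third, the quenched lattice calculation of \cite{FLMZ} reports a plateau for $b\gtrsim0.5$ fm, on lattices of about 2 fm. Our leading term changes by about $0.6$ between $0.5$ and $1$ fm. A plateau that persisted to large $b$ would contradict Eq.~(\ref{main}), and with it the representation (\ref{law}) for these loops. Equation (\ref{area}) assumes that the \emph{proper} length of the links exceeds $b$. Their coordinate length must then exceed $b\cosh(Y/2)$, which is demanding at large rapidity. We have not established whether this condition, or the subleading terms, account for the difference. Equation (\ref{main}) can be tested at moderate $\rho$, where the condition is milder. The presence of a $b^2$ term can also be tested with an ordinary lattice loop bent by a right angle, for which Eq.~(\ref{euclid}) gives $\ln S\simeq(\sigma b^2/\pi)\ln2$.

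\section{Conclusions}

We have determined the soft part of the Collins-Soper kernel at large impact parameter, assuming the string representation of large Wilson loops. The dominant world sheet was constructed for every $\rho$ and shown to give the global minimum of the action. In the light-cone limit the kernel is $-\sigma b^2/2\pi$ for all eight leading-twist quark distributions. The same coefficient appears in the exactly solvable hard-wall model, and it bounds the slope of the kernel in general confining backgrounds. The subleading terms in the gauge theory, and the crossover caused by string breaking, remain to be calculated.

\end{document}
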